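\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the integrability criterion for the opposite structure on HK/QK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quaternionic K\"ahler manifold produced by the HK/QK correspondence has a natural almost Hermitian structure $(g_{\bar N},\tilde J_1)$ of the opposite orientation. Cort\'es, Saha and Thung proved that $\tilde J_1$ is integrable exactly when the rotating Killing field of the underlying hyper-K\"ahler manifold satisfies $\nabla_ZZ=\psi I_1Z$ for some function $\psi$. We deduce both implications from one Lie bracket, without using quaternionic geometry. We also give a short proof of their second theorem, which says that an integrable $\tilde J_1$ is conformally K\"ahler precisely in dimension four.\par
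\emph{Keywords: HK/QK correspondence, twist construction, integrability, conformally K\"ahler.}\par
\emph{MSC classification: 53C26.}
\end{abstract}

\tableofcontents

\section{Introduction}

The HK/QK correspondence \cite{Hay,ACM,ACDM} is one of the main sources of explicit quaternionic K\"ahler metrics, among them the one-loop deformed $c$-map metrics. It turns a pseudo-hyper-K\"ahler manifold $(N,g,I_1,I_2,I_3)$ with a rotating Killing field $Z$ into a pseudo-quaternionic K\"ahler manifold $(\bar N,g_{\bar N},\mc Q)$ with a Killing field $X$. The complex structure $I_1$ fixed by $Z$ gives rise to a section $J_1$ of $\mc Q$. Reversing $J_1$ on $\langle X,J_1X\rangle$ and keeping it on the orthogonal complement defines an almost complex structure $\tilde J_1$. The main theorem of Cort\'es, Saha and Thung \cite[Thm.~1]{CST} decides when it is integrable:

\begin{introthm}\label{thm:intro1}
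The structure $\tilde J_1$ is integrable if and only if $\nabla_ZZ=\psi I_1Z$ for some $\psi\in C^\infty(N)$, where $\nabla$ is the Levi-Civita connection of $g$.
\end{introthm}

Their proof, the only one we know of, takes place on $\bar N$. It uses the integrability of $J_1$, the description of $J_1$ by the quaternionic moment map, and the splitting of the covariant derivative of $X$ under $\mathfrak{sp}_1\oplus\mathfrak{sp}_n$. These tools serve first to show that the $(1,0)$-part of $\langle X,J_1X\rangle^\perp$ is involutive, and then to reduce integrability to a condition on $g_{\bar N}(X,X)$. A further lemma carries that condition back to $N$.

The proof given here needs none of these ingredients. We stay on $N$ and observe that the $(0,1)$-part of $\langle Z,I_1Z\rangle^\perp$ is the CR structure of the level sets of the Hamiltonian of $Z$, so it is automatically involutive. Only one bracket is left, and applying the differential of the Hamiltonian determines it. The result is formula \eqref{eq:key}, which contains both implications.

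When $\tilde J_1$ is integrable, $\bar N$ is called \emph{doubly integrable}. We also reprove the companion result \cite[Thm.~2]{CST}:

\begin{introthm}\label{thm:intro2}
Suppose that $\bar N$ is doubly integrable. The conformal class of $g_{\bar N}$ contains an $X$-invariant metric which is K\"ahler for $\tilde J_1$ if and only if $\dim\bar N=4$.
\end{introthm}

In \cite{CST} this is done by deriving a differential equation for the conformal factor. In dimension four we write down the K\"ahler form instead. In higher dimensions we find a pointwise obstruction in which the conformal factor does not appear.

Reversing a complex structure along a field of complex lines is a familiar operation in K\"ahler geometry. Apostolov, Calderbank and Gauduchon use it to characterize surfaces of Calabi type \cite[Def.~8, Prop.~13]{ACG}. Chiossi and Nagy obtain a criterion similar to Theorem~\ref{thm:intro1} for K\"ahler manifolds with a holomorphic homothetic foliation by curves \cite[Lemma~2.2]{CN}. Like \cite{CST}, we work with Swann's twist construction \cite{Swa} and the description of the correspondence due to Macia and Swann \cite{MS}.

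Section~\ref{sec:prelims} contains the definitions and the standard identities we need. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:int} and Theorem~\ref{thm:intro2} in Section~\ref{sec:cK}. Metrics may have any signature, and ``K\"ahler'' includes ``pseudo-K\"ahler''.

\section{The HK/QK correspondence as a twist}\label{sec:prelims}

\subsection{Rotating Killing fields}

Let $(N,g,I_1,I_2,I_3)$ be pseudo-hyper-K\"ahler, with $I_3=I_1I_2$ and K\"ahler forms $\omega_k=g(I_k-,-)$. Let $Z$ be a \emph{rotating Killing field}: $L_Zg=0$, $L_ZI_1=0$, $L_ZI_2=I_3$, and the function $h=g(Z,Z)$ has no zeros. Put
\[
\alpha_0=g(Z,-),\qquad \alpha_k=\iota_Z\omega_k,\qquad \omega_\h=\omega_1+\d\alpha_0 .
\]
The correspondence depends on a choice of \emph{nowhere-vanishing} functions $f_Z$ and $f_\h$ with
\[
\d f_Z=-\alpha_1,\qquad f_\h=f_Z+h .
\]
The Killing equation gives
\begin{equation}\label{eq:basic}
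\d h=-2g(\nabla_ZZ,-),\qquad \omega_\h=g(I_\h-,-),\qquad \iota_Z\omega_\h=-\d f_\h,
\end{equation}
where $I_\h=I_1+2\nabla Z$. Since $I_k$ is parallel, $L_ZI_k=-[\nabla Z,I_k]$. Thus $[I_\h,I_1]=0$ and $[I_\h,I_2]=2I_3-2I_3=0$. This recovers the known fact (cf.~\cite[Prop.~2.4]{CST}) that $I_\h$ commutes with every $I_k$, so that $\omega_\h$ has type $(1,1)$ for every $I_k$.

\subsection{The twist}

Let $P\to N$ be a principal circle bundle with fundamental field $X_P$ and a connection form $\eta$ such that $\d\eta=\omega_\h$. We suppress pullbacks and write $U^\eta$ for the horizontal lift of a vector field $U$. The field
\[
Z_P=Z^\eta+f_\h X_P
\]
preserves $\eta$, commutes with $X_P$ and is transverse to $\ker\eta$. By definition $\bar N=P/\langle Z_P\rangle$, which is assumed to be a manifold, and $X$ is the projection of $X_P$.

Each horizontal space projects isomorphically onto a tangent space of $N$ and onto one of $\bar N$. These isomorphisms carry a $Z$-invariant tensor field on $N$ to an $X$-invariant one on $\bar N$, called its \emph{twist}. This also makes sense locally, and it respects all algebraic operations. For example, $X$ is the twist of $-f_\h^{-1}Z$. From now on, ``invariant'' means $Z$-invariant.

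The following rules go back to Swann \cite[\S3]{Swa}. We derive them in order to fix the signs, which matter below.

\begin{lem}\label{lem:twist}
On invariant vector fields and forms, the Lie bracket and exterior derivative of $\bar N$ correspond under twisting to
\[
[U,V]_\h=[U,V]+f_\h^{-1}\omega_\h(U,V)Z,\qquad
\d_\h\beta=\d\beta-f_\h^{-1}\omega_\h\wedge\iota_Z\beta .
\]
\end{lem}

\begin{proof}
For the first rule, project the curvature identity $[U^\eta,V^\eta]=[U,V]^\eta-\omega_\h(U,V)X_P$ to $\bar N$. For the second, insert the first into the formula for $\d$ in terms of Lie brackets.
\end{proof}

\subsection{The metric and the almost complex structures}

Write $\HH Z=\langle Z,I_1Z,I_2Z,I_3Z\rangle$ and $\mc V=\langle Z,I_1Z\rangle$. The structures $\mc Q$, $J_1$ and $g_{\bar N}$ are the twists of $\langle I_1,I_2,I_3\rangle$, of $I_1$ and of
\[
g_\h=\frac1{f_Z}\,g|_{(\HH Z)^\perp}+\frac{f_\h}{f_Z^2}\,g|_{\HH Z},
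\]
respectively. The metric $g_{\bar N}$ is pseudo-quaternionic K\"ahler \cite{ACDM,MS}, but we shall not use this. Nor shall we use the equivalent description of $J_1$ by the moment map of $X$, which is checked in Remark~\ref{rem:moment}.

The distribution $\mc V$ twists to $\langle X,J_1X\rangle$, and it has the same orthogonal complement for $g$ and for $g_\h$. Hence $\tilde J_1$ is the twist of
\[
\tilde I_1=(-I_1)|_{\mc V}\oplus I_1|_{\mc V^\perp}.
\]
It is orthogonal for $g_{\bar N}$. Since it differs from $J_1$ by a sign on one complex line, it induces the opposite orientation.

\section{Integrability of the opposite structure}\label{sec:int}

We now prove Theorem~\ref{thm:intro1} in the following form.

\begin{thm}\label{thm:int}
The following are equivalent:
\begin{enumerate}
\item[a)] $\tilde J_1$ is integrable.
\item[b)] $\d h$ vanishes on $\mc V^\perp$.
\item[c)] $\nabla_ZZ=\psi I_1Z$ for a smooth function $\psi$.
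\end{enumerate}
\end{thm}

As noted in \cite[Thm.~3.2]{CST}, this applies to all deformed $c$-map spaces, for which c) holds with $\psi=-1$ by \cite[Prop.~2]{ACM}.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The equivalence of b) and c) is immediate from $\d h=-2g(\nabla_ZZ,-)$ and $\d h(Z)=0$, with $\psi=h^{-1}g(\nabla_ZZ,I_1Z)$.

To compare a) and b), let $T^{0,1}$ and $\tilde T^{0,1}$ be the $(-i)$-eigenbundles of $I_1$ and $\tilde I_1$, and set
\[
W=Z-iI_1Z,\qquad E=T^{0,1}\cap\ker\d f_Z .
\]
For a real vector $Y$ we have $\d f_Z(Y+iI_1Y)=-g(I_1Z,Y)-ig(Z,Y)$. So $E$ is the $(0,1)$-part of $\mc V^\perp$, and
\[
T^{0,1}=E\oplus\C\overline W,\qquad \tilde T^{0,1}=E\oplus\C W,\qquad \d f_Z(W)=ih=-\d f_Z(\overline W).
\]
The field $W$ is invariant. The bundle $E$ has invariant local frames, because $Z$ has no zeros and its flow preserves $E$. By Lemma~\ref{lem:twist} and the Newlander--Nirenberg theorem, a) therefore holds if and only if $[U,V]_\h$ and $[W,V]_\h$ lie in $\tilde T^{0,1}$ for all invariant local sections $U,V$ of $E$.

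The first bracket always does. Indeed, $E$ is an intersection of two involutive distributions, and the $(1,1)$-form $\omega_\h$ vanishes on it.

For the second, note that $W$ is holomorphic because $L_ZI_1=0$, so $[W,V]$ lies in $T^{0,1}=E\oplus\C\overline W$. From $\d f_Z([W,V])=-V(Wf_Z)=-iV(h)$ we read off
\[
[W,V]\equiv \frac{V(h)}h\,\overline W \pmod E .
\]
As $W+\overline W=2Z$ and $\omega_\h$ has type $(1,1)$, equation \eqref{eq:basic} gives
\[
\omega_\h(W,V)=2\omega_\h(Z,V)=-2V(f_\h)=-2V(h).
\]
Since $2Z\equiv\overline W$ modulo $\tilde T^{0,1}$, the two contributions add up to
\begin{equation}\label{eq:key}
[W,V]_\h\equiv\Big(\frac1h-\frac1{f_\h}\Big)V(h)\,\overline W=\frac{f_Z}{hf_\h}\,V(h)\,\overline W \pmod{\tilde T^{0,1}} .
\end{equation}
The function $f_Z$ has no zeros, so a) holds if and only if $\d h$ vanishes on $E$. Taking real and imaginary parts, this is b).
\end{proof}

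\begin{rem}
The structures $I_2$ and $I_3$ play no role in this proof. It applies unchanged to any pseudo-K\"ahler manifold with a Hamiltonian Killing field for which $h$, $f_Z$ and $f_\h$ have no zeros.
\end{rem}

\section{K\"ahler metrics in the conformal class}\label{sec:cK}

The fundamental forms of $(g_{\bar N},J_1)$ and $(g_{\bar N},\tilde J_1)$ are the twists of $\sigma=g_\h(I_1-,-)$ and $\tilde\sigma=g_\h(\tilde I_1-,-)$. On $\HH Z$ we have $\omega_1=h^{-1}(\alpha_0\wedge\alpha_1+\alpha_2\wedge\alpha_3)$, and therefore
\begin{equation}\label{eq:sigma}
\sigma=\frac{\omega_1}{f_Z}+\frac{\alpha_0\wedge\alpha_1+\alpha_2\wedge\alpha_3}{f_Z^2},\qquad
\tilde\sigma=\sigma-\frac{2f_\h}{hf_Z^2}\,\alpha_0\wedge\alpha_1 .
\end{equation}
Note also that $\tilde I_1(qZ)=-qI_1Z$ for $q=\mathrm{id},I_1,I_2,I_3$. So the restriction of $\tilde I_1$ to $\HH Z$ commutes with every $I_k$.

Theorem~\ref{thm:intro2} follows from the next two results. The first relies on the fact that the twist of $f_\h^{-1}\omega_\h$ is closed. This form is the curvature of the inverse twist \cite[\S3.2]{Swa}, and the same fact is used for the four-dimensional $c$-map metrics in \cite[Prop.~5.1]{CST}.

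\begin{thm}
If $\bar N$ is doubly integrable and of dimension four, then some $X$-invariant metric conformal to $g_{\bar N}$ is K\"ahler for $\tilde J_1$.
\end{thm}

\begin{proof}
We may assume that $N$ is connected. Here $TN=\HH Z$, so $\tilde\sigma=f_\h f_Z^{-2}\tilde\omega$, where
\[
\tilde\omega=g(\tilde I_1-,-)=\omega_1-2h^{-1}\alpha_0\wedge\alpha_1 .
\]
It suffices to find an invariant function $\lambda$ without zeros such that $\d_\h(\lambda\tilde\omega)=0$. The twist of $|\lambda f_Z^2/f_\h|\,g_\h$ is then the required metric.

Put $\kappa=-(1+2\psi)$, which is invariant. By Theorem~\ref{thm:int}, the endomorphisms $I_\h$ and $\kappa\tilde I_1$ agree on $Z$. Both commute with every $I_k$, so they are equal, and $\omega_\h=\kappa\tilde\omega$. In dimension four, wedging with $\tilde\omega$ maps one-forms isomorphically onto three-forms. Hence $\d\tilde\omega=\theta\wedge\tilde\omega$ for some one-form $\theta$, and $\d\omega_\h=0$ becomes $\d\kappa=-\kappa\theta$. Along any path this is a homogeneous linear ODE, so $\kappa$ vanishes either nowhere or everywhere.

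If $\kappa$ has no zeros, take $\lambda=\kappa/f_\h$. Indeed, by \eqref{eq:basic},
\[
\d_\h(f_\h^{-1}\omega_\h)=-f_\h^{-2}(\d f_\h+\iota_Z\omega_\h)\wedge\omega_\h=0 .
\]
If $\kappa=0$, then $\omega_\h=0$, which gives $\d_\h=\d$, $\d\alpha_0=-\omega_1$ and $\d h=-\d f_Z=\alpha_1$. Thus $h^{-2}\tilde\omega=-\d(h^{-2}\alpha_0)$, and we take $\lambda=h^{-2}$.
\end{proof}

In higher dimensions we evaluate on a triple of vectors that also occurs at the end of the proof of \cite[Thm.~5.6]{CST}, after the conformal factor has been determined. Using it from the start makes that determination unnecessary. It also removes the hypotheses of integrability and invariance.

\begin{thm}
Let $\dim\bar N>4$ and let $\tilde\tau$ be the fundamental form of $(g_{\bar N},\tilde J_1)$. At no point is $\d\tilde\tau$ of the form $\theta\wedge\tilde\tau$. In particular, no metric conformal to $g_{\bar N}$ is K\"ahler for $\tilde J_1$, even locally.
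\end{thm}

\begin{proof}
We compute modulo the closed form $\alpha_1=-\d f_Z$, of which $\iota_Z\tilde\sigma$ is a multiple. Cartan's formula gives $\d\alpha_2=L_Z\omega_2=\omega_3$ and $\d\alpha_3=L_Z\omega_3=-\omega_2$. So \eqref{eq:sigma} yields
\[
\d_\h\tilde\sigma\equiv f_Z^{-2}(\alpha_2\wedge\omega_2+\alpha_3\wedge\omega_3)\pmod{\alpha_1}.
\]
At a given point choose a non-null vector $Y\perp\HH Z$. The vectors $I_2Z$, $Y$, $I_2Y$ lie in the kernels of $\alpha_1$ and $\alpha_3$, and
\[
\d_\h\tilde\sigma(I_2Z,Y,I_2Y)=f_Z^{-2}\,h\,g(Y,Y)\neq0 .
\]
On the other hand, $\tilde\sigma$ vanishes on each pair of these vectors, so every form $\theta\wedge\tilde\sigma$ vanishes on the triple. Twisting proves the first claim. The second follows because $\d(e^\varphi\tilde\tau)=0$ means $\d\tilde\tau=-\d\varphi\wedge\tilde\tau$.
\end{proof}

\begin{rem}\label{rem:moment}
In \cite{CST}, $J_1$ is described both as the twist of $I_1$ and as the normalized moment map of $X$, that is, the normalized $\mc Q$-component of the covariant derivative of $X$. The agreement of the two is known (see \cite[\S3]{CST} and the proof of \cite[Thm.~2]{DV}), and it can be checked as follows. The form $g_{\bar N}(X,-)$ is the twist of $-f_Z^{-2}\alpha_0$, and Lemma~\ref{lem:twist} gives
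\[
\d_\h\Big(-\frac{\alpha_0}{f_Z^2}\Big)=\frac{\sigma}{f_Z}+\frac{\alpha_0\wedge\alpha_1-\alpha_2\wedge\alpha_3}{f_Z^3}-\frac{\omega_\h}{f_Zf_\h}.
\]
The last two terms have type $(1,1)$ for every $I_k$, so they have no $\mc Q$-component. The moment map is therefore a nowhere-vanishing multiple of the twist of $I_1$. The two descriptions thus agree up to an overall sign, which affects neither Theorem~\ref{thm:intro1} nor Theorem~\ref{thm:intro2}.
\end{rem}

\end{document}
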